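\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RCMVF}{\mathrm{RCMVF}}
\newcommand{\ORCMVF}{\mathrm{ORCMVF}}
\newcommand{\ACMVF}{\mathrm{ACMVF}}

\title{Short Proofs of Distality for Two Metric Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson and Ben Yaacov proved that real closed metric valued fields and dual
linear continua are distal. We give a short direct proof of each result,
treating tuples of all lengths at once.

For valued fields, the proof is an induction on the number of terms of a
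polynomial, modelled on a classical proof of Descartes' rule of signs. For dual
linear continua, it is a comparison of three monotone paths at the endpoints of
an interval.
\end{abstract}

\maketitle

\section{Introduction}

Simon \cite{simon} introduced distality to single out the NIP theories with no
stable part. The notion has since been developed for continuous logic in
\cite{anderson1,anderson2}. Its principal metric examples are due to Anderson and
Ben Yaacov \cite{AB}. One is the theory $\RCMVF$ of real closed metric valued
fields from \cite{mvf}. The other is the theory of \emph{dual linear continua},
that is, the theory of the structure $M_{[0,1]}$ from \cite{no_trans}, whose
automorphism group consists of the increasing homeomorphisms of $[0,1]$.
This article gives a simpler proof of their result.

\begin{thm}[\cite{AB}]\label{thm_main}
The theory $\RCMVF$ and the theory of dual linear continua are distal.
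\end{thm}

In Section \ref{sec_vf}, we treat valued fields. The proof in \cite{AB} first
reduces to a single parameter, by \cite[Theorem 5.22]{anderson1}. It then breaks
atomic formulas into linear pieces by means of partial definable functions, taken
from the proof of \cite[Theorem 3.12]{mvf}. A later approach, by Anderson and
Bejarano \cite{bejarano}, also analyzes predicates in one variable: they show that
weakly o-minimal theories of metric linear orders are distal, and that ordered
real closed metric valued fields are cyclically o-minimal.

We need no reduction to one variable, no factorization, and no form of
o-minimality. Given a polynomial evaluated along an indiscernible sequence, we
divide by one of its terms and take a difference. This removes a term, so by
induction the quotient is monotone. Dividing and then differentiating is
Laguerre's device for proving Descartes' rule of signs (see \cite[Part V]{PS}).
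The last step, trapping a value between two others in a convex set, is as in
\cite{AB}. Like the original proof, ours starts from the quantifier elimination
theorem of \cite{mvf}. We end the section by recovering the strong
Erd\H{o}s-Hajnal property for algebraically closed metric valued fields of residue
characteristic zero.

In Section \ref{sec_dlc}, we treat dual linear continua. The proof in \cite{AB}
describes the type spaces, classifies all models, shows that types are determined
by pairs, studies indiscernible sequences of singletons, and then passes to tuples
by averaging. We replace these steps with one lemma about three tuples in
$M_{[0,1]}$ itself. We keep two ideas from \cite{AB}: types correspond to images of
paths, which rests on a normalization from \cite{no_trans}, and indiscernible
sequences are pointwise monotone. Both are proved here in the form we need. The
classification of models and the explicit cell decompositions of \cite{AB} are
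separate results, which we neither use nor reprove.

We assume the basics of continuous logic, as in \cite{mtfms}. Section
\ref{sec_distal} fixes the definition of distality.

\section{Distality}\label{sec_distal}

Tuples are finite and lie in a monster model, and $a \equiv_e b$ means that $a$ and
$b$ have the same type over $e$. We use Simon's external characterization of
distality \cite[Lemma 2.7]{simon}. For its equivalence with the other definitions
in continuous logic, see \cite[Section 5]{anderson1}.

\begin{defn}\label{defn_distal}
A theory is \emph{distal} when, for every sequence of tuples $(a_i : i \in \Q)$ and
every tuple $d$ such that
\begin{equation}\label{eq_hyp}
\text{$(a_i : i \in \Q)$ is indiscernible and $(a_i : i \neq 0)$ is indiscernible
over $d$,}
\tag{$*$}
\end{equation}
the whole sequence $(a_i : i \in \Q)$ is indiscernible over $d$.
\end{defn}

NIP need not be checked separately, for the same reason as in discrete logic
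\cite[Proposition 2.9]{GK}. If a formula $\phi$ has the independence property, then
Ramsey's theorem and compactness give a $d$-indiscernible sequence of pairs
$(b_ic_i : i \in \Q)$ whose interleaving is indiscernible, with
$\phi(b_i;d) \neq \phi(c_i;d)$. Replacing $b_0$ with $c_0$ in $(b_i : i \in \Q)$
then violates Definition \ref{defn_distal}.

We write $[\Q]^k$ for the set of strictly increasing $k$-tuples of rationals, and
$a_{\bar\imath} = (a_{i_1},\dots,a_{i_k})$ for $\bar\imath \in [\Q]^k$.

\section{Valued Fields}\label{sec_vf}

Valuations are multiplicative, real-valued and non-Archimedean, and $|x|$ always
denotes the valuation of $x$. Following \cite{mvf}, a complete valued field $K$ is
presented as the metric structure $K\PP^1 = K \cup \{\infty\}$. The language has the
constant $\infty$ and a predicate $\|P\|$ for each integer polynomial $P$. This
predicate gives the valuation of the homogenization of $P$, at homogeneous
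coordinates $[x:x^*]$ with $\max(|x|,|x^*|) = 1$. The ordered language adds
predicates $\langle P \rangle$, which measure how far $P$ is from being
nonnegative. The value of any of these predicates at a tuple is computed from the
order and the valuation on the field that the tuple generates.

\begin{fact}[{\cite[Proposition 3.6, Theorem 3.11]{mvf}}]\label{fact_qe}
The models of $\RCMVF$ are the projective lines over complete, nontrivially valued,
real closed fields. The field order expands each of them to a model of a theory
$\ORCMVF$ in the ordered language, and $\ORCMVF$ eliminates quantifiers.
\end{fact}

Fix a monster model $K\PP^1$ of $\RCMVF$.

\begin{defn}
For $x,y \in K$, write $x \sim y$ when $|x| = |y|$ and $x,y$ have the same sign.
A function into $K$ is \emph{$\sim$-constant} when its values lie in one
$\sim$-class.
\end{defn}

The relation $\sim$ respects products. Its classes are convex, because
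$0 < x \leq y$ implies $|x| \leq |y|$. Indeed, otherwise $c = y/x$ has $c \geq 1$
and $|c| < 1$, and Hensel's lemma gives a root in $K$ of $T^2 + T + c$, whose
discriminant is negative.

Fact \ref{fact_qe} can now be restated as follows: for $a,b \in K^n$,
\begin{equation}\label{eq_types}
a \equiv b \quad\Longleftrightarrow\quad
P(a) \sim P(b) \text{ for all } P \in \Z[X_1,\dots,X_n].
\end{equation}
From left to right, an automorphism of $K\PP^1$ restricts to an automorphism of the
valued field $K$, which preserves the squares and hence the order. From right to
left, $a \mapsto b$ extends to an isomorphism $\Q(a) \to \Q(b)$ of ordered valued
fields, so $a$ and $b$ have the same quantifier-free type in $\ORCMVF$.

\begin{thm}\label{thm_vf}
$\RCMVF$ is distal.
\end{thm}
\begin{proof}
Let $(a_i : i \in \Q)$ and $d$ satisfy \eqref{eq_hyp}. A coordinate which is
$\infty$ in one $a_i$ is $\infty$ in all of them. Since $\infty$ is a constant, we
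may discard these coordinates, and likewise those of $d$ equal to $\infty$. Thus
all entries lie in $K$.

Let $R_k$ be the set of functions $[\Q]^k \to K$ of the form
$\bar\imath \mapsto P(a_{\bar\imath})/Q(a_{\bar\imath})$, where $P,Q$ are integer
polynomials and the denominator never vanishes. By indiscernibility and
\eqref{eq_types}, each member of $R_k$ is $\sim$-constant. In particular, it
vanishes everywhere or nowhere, so $R_k$ is a field. We claim that every function
\[
F = c_1f_1 + \dots + c_nf_n, \qquad c_j \in \Z[d], \quad f_j \in R_k,
\]
is $\sim$-constant. Every function $\bar\imath \mapsto P(a_{\bar\imath},d)$ has this
form, so by \eqref{eq_types} the claim proves the theorem. Note that by
\eqref{eq_hyp} and \eqref{eq_types}, any such $F$ is $\sim$-constant on the tuples
that avoid $0$.

We induct on $n$, for all $k$ at once, the case $n = 0$ being trivial. If
$f_n = 0$, the induction hypothesis applies. Otherwise we may divide by the
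$\sim$-constant function $f_n$, and so assume that $f_n = 1$.

Fix a position $p \leq k$. For a function $f$ on $[\Q]^k$, define $\Delta f$ on
$[\Q]^{k+1}$ by
\[
\Delta f(\bar u,s,t,\bar v) = f(\bar u,t,\bar v) - f(\bar u,s,\bar v),
\]
where $\bar u$ has length $p - 1$. Then $\Delta$ maps $R_k$ into $R_{k+1}$, and
$\Delta 1 = 0$. Hence
\[
\Delta F = c_1 \Delta f_1 + \dots + c_{n-1} \Delta f_{n-1}
\]
has constant sign, by induction. That is, $F$ is monotone in its $p$th argument.

Now let $(\bar u,0,\bar v) \in [\Q]^k$ have $0$ in position $p$, and choose
$s < 0 < t$ with $(\bar u,s,t,\bar v)$ increasing. Then $F(\bar u,0,\bar v)$ lies
between $F(\bar u,s,\bar v)$ and $F(\bar u,t,\bar v)$. These two values belong to the
$\sim$-class that $F$ takes on tuples avoiding $0$. That class is convex, so it also
contains $F(\bar u,0,\bar v)$. As $p$ was arbitrary, $F$ is $\sim$-constant.
\end{proof}

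Since \eqref{eq_types} also holds in the ordered language, the same proof shows that
$\ORCMVF$ is distal.

We now recover the combinatorial consequence drawn in \cite{AB}. It plays no part
in the proof of Theorem \ref{thm_main}. A structure has the \emph{strong
Erd\H{o}s-Hajnal property} when for each definable predicate
$\phi(x_1,\dots,x_n)$, with parameters, and each $\varepsilon > 0$, there is
$\delta > 0$ such that any finite sets $A_j$ of $x_j$-tuples have subsets $B_j$, with
$|B_j| \geq \delta|A_j|$, on whose product $\phi$ varies by at most $\varepsilon$.
Every model of a distal theory has this property, by
\cite[Corollary 5.7]{anderson2} applied to counting measures.

\begin{cor}[\cite{AB}]
Every model of $\ACMVF$, the theory of algebraically closed metric valued fields,
with residue characteristic zero has the strong Erd\H{o}s-Hajnal property.
\end{cor}
\begin{proof}
The theory $\ACMVF$ eliminates quantifiers \cite[Theorem 2.4]{mvf}, so these models
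are elementarily equivalent. By uniform approximation it suffices to treat
quantifier-free formulas, and parameters can be viewed as one more variable ranging
over a singleton. For fixed $\phi$, $\varepsilon$ and $\delta$, being a
counterexample is an open condition on the type of a finite tuple. We may therefore
work in a single model. Take $L\PP^1$, where $L = K(\sqrt{-1})$ has the valuation
\[
|x + y\sqrt{-1}| = |x^2 + y^2|^{1/2} = \max(|x|,|y|).
\]

The line $L\PP^1$ is covered by the two charts $[z:1]$ and $[1:z]$, with
$|z| \leq 1$. After shrinking each $A_j$ by a bounded factor, we may assume that each
coordinate ranges within one chart. An atomic formula then takes the form
$|P(\bar z)|$ for an integer polynomial $P$. Write
$\bar z = \bar x + \bar y\sqrt{-1}$, and let $P_1(\bar x,\bar y)$ and
$P_2(\bar x,\bar y)$ be the real and imaginary parts of $P(\bar z)$. All entries of
$\bar x,\bar y$ have valuation at most $1$, so
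\[
|P(\bar z)| = \max\bigl(\|P_1(\bar x,\bar y)\|,\|P_2(\bar x,\bar y)\|\bigr).
\]
Thus for each of the finitely many choices of charts, $\phi$ is given by a formula
of $K\PP^1$, which is distal by Theorem \ref{thm_vf}.
\end{proof}

\section{Dual Linear Continua}\label{sec_dlc}

Let $M = M_{[0,1]}$ be the set of continuous nondecreasing surjections
$[0,1] \to [0,1]$, with the sup metric. The group $G$ of increasing homeomorphisms of
$[0,1]$ acts on $M$ by precomposition. We give $M$ the structure from
\cite{no_trans}, in which the predicates definable without parameters are exactly
the continuous $G$-invariant functions $M^n \to [0,1]$. Dual linear continua are the
models of $\mathrm{Th}(M)$.

We view a tuple $f \in M^n$ as a path $[0,1] \to [0,1]^n$. Its image $\im(f)$ is a
chain in the coordinatewise order.

\subsection{Types}
The following description of types is known \cite{no_trans,AB}. We include its proof
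to keep the argument self-contained.

\begin{lem}\label{lem_types}
Two tuples in $M^n$ have the same type if and only if they have the same image.
Every type in $S_n(\emptyset)$ is realized in $M$.
\end{lem}
\begin{proof}
For each $c \in [0,1]^n$, the sup distance from $c$ to $\im(f)$ is a $1$-Lipschitz,
$G$-invariant function of $f$. Hence the type determines the image.

Let $C \subseteq M^n$ be the set of tuples whose mean is $\id$. Given $f \in M^n$,
let $m \in M$ be its mean. For $s \leq t$ we have
\[
0 \leq f_j(t) - f_j(s) \leq n\bigl(m(t) - m(s)\bigr),
\]
so $f = f^\circ \circ m$ for some $f^\circ \in C$. Here $f^\circ(r)$ is the unique
point of $\im(f)$ with mean $r$, so $f^\circ$ depends only on $\im(f)$. For
$0 < \varepsilon < 1$, the map
$m_\varepsilon = (1 - \varepsilon)m + \varepsilon\,\id$ lies in $G$, and
$f^\circ \circ m_\varepsilon \to f$ uniformly as $\varepsilon \to 0$. Thus
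$f \equiv f^\circ$, and the image determines the type.

Finally, $C$ is closed and consists of $n$-Lipschitz paths, so it is compact. The
types realized in $M$ are those realized in $C$, so they form a closed subset of
$S_n(\emptyset)$. As in any model of a complete theory, they also form a dense
subset.
\end{proof}

\subsection{Indiscernibles}
All that we need about indiscernible sequences is contained in a statement about
three terms.

\begin{lem}\label{lem_three}
Let $f,g,h$ be $n$-tuples and $e$ any tuple in a dual linear continuum. If
$fg \equiv gh$ and $f \equiv_e h$, then $f \equiv_e g$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_types}, we may assume that $f,g,h,e$ lie in $M$, and compare types
by comparing images. For each $t$, the points $(f(t),g(t))$ and $(g(t),h(t))$ both
lie on the chain $\im(f,g) = \im(g,h)$. They are therefore comparable, which says
that
\begin{equation}\label{eq_between}
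f(t) \leq g(t) \leq h(t) \qquad\text{or}\qquad f(t) \geq g(t) \geq h(t).
\end{equation}

Let $E = [u,v]$ be a nonempty fibre of the path $e$. From $\im(f,e) = \im(h,e)$ we
get $f(E) = h(E)$. Comparing least and greatest elements gives $f(u) = h(u)$ and
$f(v) = h(v)$. By \eqref{eq_between}, $g$ also agrees with $f$ at $u$ and $v$. So
$f(E)$ and $g(E)$ are both the segment from $f(u)$ to $f(v)$ of the chain
$\im(f) = \im(g)$. Since $f(E) = g(E)$ for every fibre $E$, we have
$\im(f,e) = \im(g,e)$.
\end{proof}

\begin{thm}\label{thm_dlc}
The theory of dual linear continua is distal.
\end{thm}
\begin{proof}
Let $(a_i : i \in \Q)$ and $d$ satisfy \eqref{eq_hyp}, and let $(\bar u,0,\bar v)$ be
increasing. Choose $s < 0 < t$ with $(\bar u,s,t,\bar v)$ increasing, and put
$e = a_{\bar u}a_{\bar v}d$. By \eqref{eq_hyp}, $a_sa_0 \equiv a_0a_t$ and
$a_s \equiv_e a_t$, so $a_s \equiv_e a_0$ by Lemma \ref{lem_three}. Thus every
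increasing tuple from the sequence has the same type over $d$ as one that avoids the
index $0$, and the sequence is indiscernible over $d$.
\end{proof}

Theorems \ref{thm_vf} and \ref{thm_dlc} together prove Theorem \ref{thm_main}.

\end{document}
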